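\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Esp}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\EE}[1]{\Esp\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\linf}[1]{\underset{#1\to\infty}\longrightarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}

\title{Counting mutations in a splitting tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a splitting tree in which each child is a neutral mutant with a fixed probability. When the clonal population is supercritical with growth rate $\alpha$, a theorem of Richard states that the number of living individuals with $i$ mutations, divided by $t^ie^{\alpha t}$, converges almost surely and in quadratic mean, and that the limit is exponential conditionally on being positive. We give a short, self-contained proof.

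First, we split the discounted population size into two sums and obtain a convolution equation whose kernel has mass less than one. Summing a geometric series leads to both modes of convergence.

Then, we read the law of the limit on a bounded martingale. No moment assumption on the lifetimes is needed, and the limits for the different values of $i$ are multiples of a single random variable.
\end{abstract}

\section{Introduction}

We consider a population descending from one progenitor, in which lifetimes are i.i.d.\ with an arbitrary law and living individuals give birth at rate $b$. Its genealogy is a \emph{splitting tree} \cite{GK,Lambert} and its size is a Crump-Mode-Jagers (CMJ) process. The progenitor has \emph{type} $0$. A child of an individual of type $i$ is a clone, of type $i$, with probability $1-p$, and a mutant, of type $i+1$, with probability $p$.

We are interested in the number $K_i(t)$ of individuals of type $i$ alive at time $t$. When the clonal process $K_0$ is supercritical, with Malthusian parameter $\alpha$, Richard \cite[Theorem 4.6]{Richard} obtains the almost sure and $L^2$ convergence of $t^{-i}e^{-\alpha t}K_i(t)$ and the law of the limit. For $i=0$, his proof relies on Lambert's study of the contour process \cite{Lambert} and on Nerman's law of large numbers \cite{Nerman}. For $i\geq1$, the convergence is taken from a theorem of Mode \cite{Mode} on reducible multitype processes; as Richard points out, Mode treats $i=1$ and his techniques must be extended for $i\geq2$. The limit is then identified in four stages: the asymptotics of the mean are derived from those of a scale function, a functional equation is established for the Laplace transform, its solution is shown to be unique, and a candidate is checked.

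We know of no other proof for general lifetimes and all $i$, but neighboring questions have been studied since. Champagnat and Henry \cite{CH} prove laws of large numbers for splitting trees without the general CMJ theory, by computing moments on the coalescent point process. Cheng \cite{Cheng} obtains limit theorems for single-type populations structured by remaining lifetimes. The recent multitype results of Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} assume irreducibility, which fails here. Reducible \emph{Markov} branching processes are treated by Nicholson, Cheek and Antal \cite{NCA} and by Janson \cite{Janson}, with martingales and induction on the type.
\\

Our proof carries this Markovian scheme over to general lifetimes. For an individual who is alive at time $t$ and dies at time $d$, we write
$$e^{-\alpha t}=\left(e^{-\alpha t}-e^{-\alpha d}\right)+e^{-\alpha d}.$$
Summed over the living individuals of type $0$, the left-hand side is $e^{-\alpha t}K_0(t)$. The first term on the right gives a martingale. The second one gives, up to a small error, an integral of the past values of $e^{-\alpha s}K_0(s)$ against a kernel \emph{of mass less than one}. The resulting equation is solved by iteration. Each further type adds one integration in time, which produces the factor $t^i/i!$. We use no renewal theorem, no L\'evy process and no limit theorem for branching processes. The tools are the first two moments of a compensated point measure and the convergence of martingales bounded in $L^2$.

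Several ingredients are borrowed. Stochastic convolution equations obtained by compensating the births are used by Xu \cite{Xu} for scaling limits of CMJ-processes, and by Delattre, Fournier and Hoffmann \cite{DFH} for Hawkes processes. Our additive martingale is, up to a constant, a conditional expectation of Nerman's \cite{Nerman}. The geometric series is the Pollaczek-Khinchine series of an exponentially tilted scale function (see \cite{Kyprianou}). Multiplicative martingales are classical \cite{Neveu}, and the factors of ours appear in the computation by which Richard checks his candidate.
\\

In Section \ref{sec:prelim}, we describe the model and fix the notation. In Section \ref{sec:main}, we derive the convolution equation and deduce from it the behavior of $\EE{K_i(t)}$, then that of $K_i(t)$. The appendix contains the proof of an elementary lemma.

\section{Preliminaries}\label{sec:prelim}

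\subsection{The model}
Let $b>0$, $p\in(0,1)$ and let $\Lambda$ be a measure of mass $b$ on $(0,\infty]$. Lifetimes are i.i.d.\ with law $F:=\Lambda/b$, and $\zeta$ denotes the lifetime of the progenitor, who is born at time $0$. An individual $u$ is alive on an interval $[\sigma_u,d_u)$, during which she gives birth at the times of an independent Poisson process of rate $b$. Each child is a mutant with probability $p$, independently of everything else. We denote by $\mathcal A_i(t)$ the set of individuals of type $i$ alive at time $t$, and by $K_i(t)$ its cardinality.

We set $\beta:=b(1-p)$ and $\rho:=p/(1-p)$. The norm of $L^2(\p)$ is $\|\cdot\|$, and $f\star g(t):=\int_0^tf(t-s)g(s)\dif s$. By convention, $e^{-x}$ and $xe^{-x}$ vanish at $x=\infty$. Constants in $O(\cdot)$ may depend on $i$.

\subsection{The clonal growth rate}
Throughout, the clonal process is supercritical, that is,
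$$(1-p)m>1,\qquad\textrm{where } m:=\int_{(0,\infty]}z\Lambda(\dif z)\leq\infty.$$
For $\lambda>0$, let $\psi_c(\lambda):=\lambda-\beta\,\Esp[1-e^{-\lambda\zeta}]$. The ratio $\psi_c(\lambda)/\lambda=1-\beta\int_0^\infty e^{-\lambda t}\p(\zeta>t)\dif t$ increases continuously from $1-(1-p)m<0$ to $1$. Hence $\psi_c$ has a unique positive root $\alpha$, which is denoted by $\eta_c$ in \cite{Richard}. It satisfies
\begin{equation}\label{eq:root}
\EE{1-e^{-\alpha\zeta}}=\frac\alpha\beta=:q.
\end{equation}
We put $\gamma:=\psi_c'(\alpha)$ and define the kernel
$$h(t):=\beta\,\EE{e^{-\alpha\zeta}\ind{\zeta>t}},\quad t\geq0.$$
From \eqref{eq:root} and the inequality $xe^{-x}<1-e^{-x}$, valid on $(0,\infty]$, we get
\begin{equation}\label{eq:mass}
\int_0^\infty h(t)\dif t=\beta\,\EE{\zeta e^{-\alpha\zeta}}=1-\gamma<1.
\end{equation}

\subsection{The point measure of births}
We work with the discounted sizes
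$$k_i(t):=e^{-\alpha t}K_i(t),\qquad k_{-1}:=0,\qquad \ell_i:=k_i+\rho k_{i-1}.$$
Let $\mathcal F_t$ be generated by the birth times, the types and the \emph{whole lifetimes} of the individuals born up to time $t$. Let $N_i$ be the point measure of the pairs (birth time, lifetime) of the individuals of type $i$, progenitor excluded. By definition of the model, these individuals are born at rate $\beta K_i(s)+bpK_{i-1}(s)=\beta e^{\alpha s}\ell_i(s)$, and each lifetime is independent of the past. The compensated measure is therefore
$$\widetilde N_i(\dif s,\dif z):=N_i(\dif s,\dif z)-\beta e^{\alpha s}\ell_i(s)\,\dif s\,F(\dif z).$$
Suppressing deaths yields a Yule process, whose marginals are geometric. Thus finitely many births occur in bounded time and $\|k_i(\cdot)\|$ is locally bounded. We can then use the following standard fact \cite[Section II.3]{IW}: if $H(s,z)$ is bounded and predictable, then $t\mapsto\int_0^t\!\int H\,\dif\widetilde N_i$ is a centered martingale and
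\begin{equation}\label{eq:iso}
\left\|\int_0^t\!\!\int H\,\dif\widetilde N_i\right\|^2=\beta\,\EE{\int_0^te^{\alpha s}\ell_i(s)\,\dif s\int H(s,z)^2F(\dif z)}.
\end{equation}
Here the integrals are over $(0,t]\times(0,\infty]$ and are defined path by path.

\section{Number of individuals with \texorpdfstring{$i$}{i} mutations}\label{sec:main}

\subsection{A convolution equation}
We write $k_i=X_i+Y_i$, where
$$X_i(t):=\sum_{u\in\mathcal A_i(t)}\left(e^{-\alpha t}-e^{-\alpha d_u}\right),\qquad Y_i(t):=\sum_{u\in\mathcal A_i(t)}e^{-\alpha d_u}.$$
The fluctuations of these two sums are described by
\begin{align*}
M_i(t)&:=\ind{i=0}\left(1-e^{-\alpha\zeta}\right)+\int_0^t\!\!\int e^{-\alpha s}\left(1-e^{-\alpha z}\right)\widetilde N_i(\dif s,\dif z),\\
\eps_i(t)&:=\ind{i=0}\,e^{-\alpha\zeta}\ind{\zeta>t}+\int_0^t\!\!\int e^{-\alpha(s+z)}\ind{s+z>t}\,\widetilde N_i(\dif s,\dif z).
\end{align*}
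The process $M_i$ is a martingale. The integrand in $\eps_i(t)$ depends on $t$, but for each fixed $t$ the integral is centered and satisfies \eqref{eq:iso}.

\begin{prop}\label{prop:eq}
Almost surely, for all $i\geq0$ and $t\geq0$,
\begin{equation}\label{eq:XY}
X_i(t)=M_i(t)+\rho\alpha\int_0^tk_{i-1}(s)\dif s,\qquad Y_i(t)=\eps_i(t)+h\star\ell_i(t).
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
k_i=(M_i+\eps_i)+h\star k_i+\rho\,(\alpha+h)\star k_{i-1}.
\end{equation}
\end{prop}

\begin{proof}
At an atom $(s,z)$ of $N_i$, the process $X_i$ jumps by $e^{-\alpha s}(1-e^{-\alpha z})$. A death causes no jump, because the term that is removed equals $0$. Between births, $X_i$ decreases at rate $\alpha k_i$. By \eqref{eq:root}, the compensator of the jumps is $\alpha\int_0^t\ell_i(s)\dif s$. Since $\ell_i-k_i=\rho k_{i-1}$, the first identity follows.

Apart from the term of the progenitor, $Y_i(t)$ equals $\int_0^t\!\int e^{-\alpha(s+z)}\ind{s+z>t}N_i(\dif s,\dif z)$. Replacing $N_i$ by its compensator in this integral gives $\int_0^t\ell_i(s)h(t-s)\dif s$, whence the second identity. Their sum is \eqref{eq:main}.
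\end{proof}

The following lemma solves such systems asymptotically. We will apply it three times: to the means, in $L^2$, and path by path. It only uses \eqref{eq:mass}, and its proof is in the appendix. We set
$$c_i:=\frac{(\rho\alpha)^i}{i!\,\gamma^{i+1}},\quad i\geq0.$$

\begin{lem}\label{lem:system}
Let $x_i,y_i$, $i\geq0$, be measurable real processes on $[0,\infty)$ such that each $\|x_i(\cdot)\|$ is locally bounded and, with $x_{-1}:=0$,
$$x_i=y_i+h\star x_i+\rho\,(\alpha+h)\star x_{i-1},\quad i\geq0.$$
If each $y_i(t)$ has a limit $y_i(\infty)$ in $L^2$ as $t\to\infty$, then $t^{-i}x_i(t)\to c_i\,y_0(\infty)$ in $L^2$ for every $i$. In particular, this holds for deterministic locally bounded functions, with ordinary limits.
\end{lem}

\begin{cor}\label{cor:mean}
For $i\geq0$, we have $t^{-i}\,\EE{k_i(t)}\to c_iq$ as $t\to\infty$.
\end{cor}

\begin{proof}
Take expectations in \eqref{eq:main} and apply Lemma \ref{lem:system}, noting that $\EE{M_i(t)+\eps_i(t)}=\ind{i=0}(q+h(t)/\beta)$ and that $h(t)\leq\beta e^{-\alpha t}$.
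\end{proof}

\subsection{Asymptotic behavior of \texorpdfstring{$K_i(t)$}{Ki(t)}}
We now prove Richard's theorem. In \cite{Richard}, the measure $\Lambda$ is moreover assumed to have no atom and a finite second moment; neither assumption is needed.

\begin{thm}\label{thm:main}
Suppose that $(1-p)m>1$. There is a random variable $Z\geq0$ such that, for every $i\geq0$, almost surely and in quadratic mean,
$$\frac{e^{-\alpha t}}{t^i}K_i(t)\linf{t}\kappa_i:=c_iZ.$$
Moreover, $\p(\kappa_i=0)=1-\frac{\alpha}{b(1-p)}$ and, given that it is positive, $\kappa_i$ is exponential with mean
$$c_i=\frac1{i!}\left(\frac p{1-p}\right)^i\frac{\alpha^i}{\psi_c'(\alpha)^{i+1}}.$$
\end{thm}

\begin{proof}
By \eqref{eq:main} and Lemma \ref{lem:system}, the two convergences hold with $Z:=\lim_{t\to\infty}M_0(t)$ as soon as, for every $i$, $M_i(t)$ converges and $\eps_i(t)$ tends to $0$, both in $L^2$ and almost surely. We check this in the first two steps. The law of $Z$ is computed in the third one.

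\paragraph{Step 1: Convergence in quadratic mean}\quad\\
Corollary \ref{cor:mean} gives $\EE{\ell_i(s)}=O((1+s)^i)$. The integrand in $M_i(t)$ is at most $e^{-\alpha s}$ and the one in $\eps_i(t)$ is at most $e^{-\alpha t}$. So, by \eqref{eq:iso},
\begin{align}
\|M_i(t)\|&\leq1+\left(\beta\int_0^\infty e^{-\alpha s}\,\EE{\ell_i(s)}\dif s\right)^{1/2}<\infty,\nonumber\\
\|\eps_i(t)\|&\leq e^{-\alpha t}+e^{-\alpha t}\left(\beta\int_0^te^{\alpha s}\,\EE{\ell_i(s)}\dif s\right)^{1/2}=O\left(t^{i/2}e^{-\alpha t/2}\right)\label{eq:eps}
\end{align}
as $t\to\infty$. Thus the martingale $M_i$ converges almost surely and in $L^2$, and $\eps_i(t)\to0$ in $L^2$. This proves the convergence in quadratic mean. In particular,
\begin{equation}\label{eq:l2}
\|\ell_i(t)\|=O\left((1+t)^i\right).
\end{equation}

\paragraph{Step 2: Almost sure convergence}\quad\\
It remains to show that $\eps_i(t)\to0$ almost surely. We do so along a grid and control the increments from above. Let $t_n:=\frac2\alpha\ln n$ and $\delta_n:=(1+\ln n)^i/n$, so that
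$$e^{\alpha t_n}=n^2,\qquad t_{n+1}-t_n=O(1/n),\qquad\sum_{n\geq1}\delta_n^2<\infty.$$
By \eqref{eq:eps}, $\|\eps_i(t_n)\|=O(\delta_n)$.

Extend $\ell_i$ by $0$ on $(-\infty,0)$. By \eqref{eq:XY} and the definition of $h$,
$$\eps_i(t)=Y_i(t)-\beta\int_{(0,\infty)}e^{-\alpha z}F(\dif z)\int_{t-z}^t\ell_i(r)\dif r.$$
Let $B_n$ be the number of births of type $i$ in $(t_n,t_{n+1}]$. On this interval, $Y_i$ increases only at these births, each time by at most $n^{-2}$. Moreover, the function $t\mapsto\int_{t-z}^t\ell_i(r)\dif r$ decreases at rate at most $\ell_i(t-z)$. Hence, for $t_n\leq s\leq t\leq t_{n+1}$,
\begin{equation}\label{eq:incr}
\eps_i(t)-\eps_i(s)\leq V_n:=\frac{B_n}{n^2}+\beta\int_{(0,\infty)}F(\dif z)\int_{t_n}^{t_{n+1}}\ell_i(r-z)\dif r.
\end{equation}
By \eqref{eq:l2} and Minkowski's inequality, the last term has norm $O(\delta_n)$, and the compensator $A_n:=\beta\int_{t_n}^{t_{n+1}}e^{\alpha r}\ell_i(r)\dif r$ of $B_n$ has norm $O(n^2\delta_n)$. Since $\|B_n-A_n\|^2=\EE{A_n}$ by \eqref{eq:iso} and since $n^2\delta_n\geq1$, we also have $\|B_n\|=O(n^2\delta_n)$. Therefore $\|V_n\|=O(\delta_n)$.

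It follows that $\sum_n\left(\eps_i(t_n)^2+V_n^2\right)$ has a finite expectation, so $\eps_i(t_n)$ and $V_n$ tend to $0$ almost surely. This is enough, because \eqref{eq:incr} gives
$$\eps_i(t_{n+1})-V_n\leq\eps_i(t)\leq\eps_i(t_n)+V_n,\quad t\in[t_n,t_{n+1}].$$

\paragraph{Step 3: Law of the limit}\quad\\
Fix $a>0$ and set
$$g(t):=1+ae^{-\alpha t},\qquad\Pi(t):=\prod_{u\in\mathcal A_0(t)}\frac{g(d_u)}{g(t)}\in(0,1].$$
At an atom $(s,z)$ of $N_0$, the product $\Pi$ is multiplied by $g(s+z)/g(s)$. A death causes no jump, because the factor that is removed equals $1$. Between these events, $\Pi'=-K_0\Pi g'/g$. Since \eqref{eq:root} implies that $g'(s)=\beta\int(g(s+z)-g(s))F(\dif z)$, this drift exactly compensates the jumps:
$$\Pi(t)=\Pi(0)+\int_0^t\!\!\int\Pi(s-)\left(\frac{g(s+z)}{g(s)}-1\right)\widetilde N_0(\dif s,\dif z).$$
The integrand is bounded, so $\EE{\Pi(t)}=\EE{\Pi(0)}$.

The factors of $\Pi(t)$ are $1-w_u$, where the numbers $w_u:=a(e^{-\alpha t}-e^{-\alpha d_u})/g(t)$ lie in $[0,ae^{-\alpha t}]$ and add up to $aX_0(t)/g(t)$. This sum tends to $aZ$ almost surely, as $X_0=M_0$ by \eqref{eq:XY}. Since $\ln(1-w)\sim-w$ as $w\to0$, we get $\Pi(t)\to e^{-aZ}$ almost surely. By bounded convergence and \eqref{eq:root},
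$$\EE{e^{-aZ}}=\EE{\Pi(0)}=\frac{1+a\,\EE{e^{-\alpha\zeta}}}{1+a}=1-q+\frac q{1+a}.$$
Thus $Z$ vanishes with probability $1-q=1-\frac\alpha{b(1-p)}$ and is otherwise exponential with mean $1$. The law of $\kappa_i=c_iZ$ follows.
\end{proof}

\begin{rem}
If individuals are counted as alive on $(\sigma_u,d_u]$, then $K_i(t)$ is replaced by $K_i(t-)$. The theorem is unchanged: the almost sure convergence passes to left limits, and so does the convergence in quadratic mean, by Fatou's lemma.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:system}}
Let $h^{\star(n)}$ be the $n$-th convolution power of $h$, and let $R$ be the measure on $[0,\infty)$ with a unit atom at $0$ and density $\sum_{n\geq1}h^{\star(n)}$. By \eqref{eq:mass}, its mass is $\sum_{n\geq0}(1-\gamma)^n=1/\gamma$. We put
$$v_i(t):=y_i(t)+\rho\,h\star x_{i-1}(t)+\rho\alpha\int_0^tx_{i-1}(s)\dif s,$$
so that $x_i=v_i+h\star x_i$ and $\|v_i(\cdot)\|$ is locally bounded. Since $\|h^{\star(n)}\star x_i(t)\|\leq(1-\gamma)^n\sup_{s\leq t}\|x_i(s)\|$, iterating this equation gives
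$$x_i(t)=\int_{[0,t]}v_i(t-s)R(\dif s).$$
If $t^{-i}v_i(t)$ has a limit $v$ in $L^2$, then $\|v_i(s)\|=O((1+s)^i)$, and dominated convergence yields
$$\left\|t^{-i}x_i(t)-\frac v\gamma\right\|\leq\int_{[0,\infty)}\left\|t^{-i}v_i(t-s)\ind{s\leq t}-v\right\|R(\dif s)\linf{t}0.$$
It therefore suffices to check, by induction on $i$, that $t^{-i}v_i(t)\to\gamma c_i\,y_0(\infty)$. For $i=0$ this is clear, since $v_0=y_0$ and $\gamma c_0=1$. Let $i\geq1$ and suppose that $t^{-(i-1)}x_{i-1}(t)\to c_{i-1}y_0(\infty)$. Then the first two terms of $v_i(t)$ have norm $O(t^{i-1})$. The third one, divided by $t^i$, converges to $\rho\alpha\,c_{i-1}y_0(\infty)/i=\gamma c_i\,y_0(\infty)$.\qed

\end{document}
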